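\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\F}{\mathcal F}

\title{The inflation factor of adaptive credible sets\\ in regression with a Gaussian process prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much the credible balls of a scaled Gaussian process prior must be inflated to cover all polished tail regression functions, when the scale is chosen by risk estimation, by marginal likelihood or by a hyperprior. For eigenvalues that decrease at least at a summable polynomial rate we find the exact order of the inflation factor. It is always bounded for the risk-based method, while for the other two methods it is governed by the gaps in the spectrum. For regularly or rapidly varying eigenvalues we find the critical constant at which the limiting minimal coverage jumps from zero to one. With the squared exponential kernel the risk-based balls are honest and adapt to every smoothness level, whereas the other methods need inflation by a power of the sample size.
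\end{abstract}

\section{Introduction and main result}
Suppose that we observe the vector $Y$ with coordinates
\[
f(x_{i,n})+\e_{i,n},\qquad i=1,\dots,n,
\]
for known design points $x_{i,n}$ and independent standard normal errors. We identify $f$ with its vector of values at the design points and write $\|\cdot\|$ for the Euclidean norm. The prior on $f$ is $\sqrt c\,W$, for a centered Gaussian process $W$ whose covariance matrix $U_n$ at the design points has eigenvalues $\la_1\ge\dots\ge\la_n>0$. These depend on $n$, as do the coordinates $f_1,\dots,f_n$ of $f$ in a corresponding orthonormal eigenbasis. We put $\la_j=\la_n$ and $f_j=0$ for $j>n$.

With $\Sigma_c=I+cU_n$, the posterior distribution given $c$ is normal with mean $\hat f_c=(I-\Sigma_c^{-1})Y$ and covariance $I-\Sigma_c^{-1}$. Fix $\eta\in(0,1)$, let $r(c)$ be the radius of the ball around $\hat f_c$ of posterior mass $\eta$, and set
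\[
C(c,M)=\{f:\|f-\hat f_c\|<Mr(c)\}.
\]
We study the three ways of choosing $c$ considered by Sniekers and van der Vaart \cite{SV}, on the interval $I_n=[\log n/n,\infty)$. The \emph{risk-based} and \emph{likelihood-based} empirical Bayes sets are $\hat C_n(M)=C(\hat c,M)$, where $\hat c$ minimizes over $I_n$, respectively,
\begin{gather}
\operatorname{tr}\bigl((I-\Sigma_c^{-1})^2\bigr)-\operatorname{tr}(\Sigma_c^{-2})+Y^T\Sigma_c^{-2}Y,\label{risk}\\
\log\det\Sigma_c+Y^T\Sigma_c^{-1}Y.\label{lik}
\end{gather}
The \emph{hierarchical} method gives $c$ a prior density proportional to $c^{-1-\kappa}e^{-b/c}$ on $I_n$, with $\kappa,b>0$. Its set $\hat C_n(M)$ is the union of the $C(c,M)$ over $c$ between two posterior quantiles, of fixed distinct levels in $(0,1)$. We call the last two procedures the \emph{likelihood methods}.

Sets of adaptive size cannot cover every function \cite{RV}. The usual restriction is the following one, from \cite{SVZ} and, in discrete form, \cite{SV}.

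\begin{dfn}[Polished tail]
Fix $L>1$, $\rho>1$, an integer $k_0\ge1$ and numbers $E_n\in(0,\infty]$. The class $\F_n$ consists of all $f$ with $\|f\|^2\le E_n$ and
\begin{equation}\label{pt}
\sum_{j\ge k}f_j^2\le L\sum_{k\le j\le\rho k}f_j^2\qquad\text{for all integers }k\ge k_0.
\end{equation}
We define $q$ and $\beta$ by $q=1-1/L=\rho^{-2\beta}$. The sets $\hat C_n(M_n)$ \emph{are honest} if $\inf_{f\in\F_n}P_f(f\in\hat C_n(M_n))$ tends to 1, and they \emph{fail} if it tends to 0.
\end{dfn}

The main theorem of \cite{SV} assumes that $\la_j\asymp nj^{-m}$ and that $E_n=dn$ for a small $d$. It gives honesty for an unspecified large $M$, and a diameter of minimax order for smoothness $\alpha<m$ (risk-based) or $\alpha<m/2$ (likelihood methods). Our aim is to find the smallest $M$ that works. We allow any $E_n$, including $E_n=\infty$, and put no upper limit on the speed at which the eigenvalues decrease. We assume only that, for some $A\ge1$ and $\mu>1$,
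\begin{equation}\label{A}
\la_1\le An,\qquad \la_j\le A(i/j)^\mu\la_i\quad(i\le j\le n),\qquad \ell_n:=\#\{j\le n:\la_j\ge n/\log n\}\to\infty .
\end{equation}

For the risk-based method put $\Gamma_n=1$. For the likelihood methods put
\begin{equation}\label{Gamma}
\Gamma_n=1+\max_{k_0\le k\le n}\Bigl(\gamma_k\wedge\frac{E_n}{k^{1+2\beta}}\Bigr),\qquad
\gamma_k=\log_+\frac{\tilde\la_k\wedge u_k}{\la_{2k}},\qquad
\frac1{\tilde\la_k}=\sum_{j=k_0}^\infty\frac{2\beta k^{2\beta}}{j^{1+2\beta}\la_{j\wedge k}},
\end{equation}
where $u_k=n/\log n$ in the likelihood-based and $u_k=k$ in the hierarchical case. The numbers $u_k$ account for the left end of $I_n$ and for the hyperprior. Always $\tilde\la_k\le\la_k$, and \eqref{A} gives $\tilde\la_k\asymp\la_k$ if $\beta<\mu/2$. So $\gamma_k$ should be thought of as the spectral gap $\log(\la_k/\la_{2k})$.

\begin{thm}[Order of the inflation factor]\label{order}
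Assume \eqref{A}. For each of the three methods there are constants $0<C_1<C_2$ such that the following hold.
\begin{enumerate}
\item[(i)] The sets $\hat C_n(M_n)$ are honest if $M_n\ge C_2\sqrt{\Gamma_n}$.
\item[(ii)] They fail if $M_n\le C_1\sqrt{\Gamma_n}$.
\item[(iii)] Their diameter for the norm $n^{-1/2}\|\cdot\|$ is $O_{P_f}\bigl((1+M_n)n^{-\alpha/(1+2\alpha)}\bigr)$, uniformly in $f$ with
\begin{equation}\label{smooth}
\sup_{k\ge1} k^{2\alpha}\sum_{j\ge k}f_j^2\lesssim n.
\end{equation}
Here $0<\alpha<\mu$ for the risk-based method and $0<\alpha<\mu/2$ for the likelihood methods. For the hierarchical method this part assumes in addition that $\la_k\lesssim\la_{2k}$.
\end{enumerate}
\end{thm}

Condition \eqref{smooth} holds on the Sobolev balls and hyperrectangles of \cite{SV}, and $\Gamma_n$ is bounded for the eigenvalues considered there. For faster decrease the risk-based method stays honest with a constant factor, but the likelihood methods need not.

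\begin{cor}\label{doubling}
Assume \eqref{A}, $E_n\gtrsim n$, and $\la_j\asymp n\sigma_j$ uniformly in $j\le n$ for a fixed sequence $(\sigma_j)$. A likelihood method is honest with a constant factor $M=M(L,\rho)$ for all $L,\rho$ if and only if $\sup_k\sigma_k/\sigma_{2k}<\infty$.
\end{cor}

To obtain the exact constant we suppose that, for some $m\in(1,\infty]$,
\begin{equation}\label{RV}
\la_{\lceil tk_n\rceil}/\la_{k_n}\to t^{-m}\qquad\text{whenever } t>0,\ t\neq1,\ k_n\to\infty,\ k_n=o(n).
\end{equation}
For $m<\infty$ and $p\in\{1,2\}$ define
\begin{equation}\label{K}
K_p=\sup_{y>0}\,\inf_{x>1}\frac{x-1}{1-G_p(xy)/G_p(y)},\qquad
G_p(x)=\begin{cases}\displaystyle\sum_{i\in\mathbb Z}\frac{q^i}{(1+(x/\rho^{i})^m)^{p}},&2\beta<mp,\\[3mm] x^{-mp},&2\beta\ge mp.\end{cases}
\end{equation}

\begin{thm}[Critical constant]\label{sharp}
Assume \eqref{A}, \eqref{RV} and $E_n=dn$, for any $d>0$. The sets $\hat C_n(M)$ are honest if $M>M_*$ and fail if $M<M_*$, where $M_*^2$ is given by
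\[
\begin{array}{l|cc}
&m<\infty&m=\infty\\\hline
\text{risk-based method}&(1-1/m)(1+K_2)&1+L(\rho-1)\\
\text{likelihood methods}&(m-1)K_1&\infty
\end{array}
\]
Furthermore, $1/(2\beta)\le K_p\le L(\rho-1)$ if $2\beta<mp$, and $K_p=1/(mp)$ otherwise.
\end{thm}

In particular, the uninflated sets ($M=1$) of all three methods are honest if $L(\rho-1)<1/(m-1)$, and they fail if $\beta<(m-1)/2$. If $\rho\downarrow1$ with $\beta$ fixed, then $L(\rho-1)\to1/(2\beta)$. For $\beta<m/2$ the value $M_*^2$ of the likelihood methods then tends to the ratio of the prior smoothness $(m-1)/2$ to $\beta$. For the risk-based method any $M>\sqrt{1+L(\rho-1)}$ works, whatever $m$ is.

\begin{example}[Brownian motion]
On the grid $x_{i,n}=i/(n+1/2)$ Brownian motion has $1/\la_j=(4n+2)\sin^2\bigl((j-\frac12)\pi/(2n+1)\bigr)$; see \cite{SV}. Hence \eqref{A} and \eqref{RV} hold with $\mu=m=2$, and $M_*^2$ equals $(1+K_2)/2$ or $K_1$. No inflation is needed if $L(\rho-1)<1$.
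\end{example}

\begin{example}[Squared exponential process]\label{SE}
Let $W$ have covariance function $e^{-a(x-y)^2}$ for a fixed $a>0$, and let $x_{i,n}=i/n$ and $E_n=dn$. We show in Section~\ref{proofSE} that \eqref{A} holds for every $\mu$, that \eqref{RV} holds with $m=\infty$, and that \eqref{smooth} holds on bounded subsets of $C^\alpha[0,1]$. Thus the risk-based balls are honest for $M^2>1+L(\rho-1)$ and have diameter of minimax order for \emph{every} H\"older smoothness $\alpha>0$, with no logarithmic loss. For the likelihood methods $\Gamma_n\asymp(n/\log n)^{1/(2+2\beta)}\log n$.
\end{example}

Coverage with a sufficiently large constant factor is known for several other priors \cite{SVZ,Bel,RS}. An explicit sufficient factor is stated in \cite{SK} for smoothing splines whose order is also estimated. For deterministic hyperparameters the link between undersmoothing and coverage was studied in \cite{KVZ}. Closest to Example~\ref{SE} is the work of Hadji and Szab\'o \cite{HS}. They tune the length scale of a sequence version of the squared exponential prior by marginal likelihood, and show that inflation by $o(\sqrt{\log n})$ fails while a logarithmic inflation suffices. That a fixed Gaussian kernel can give minimax \emph{estimators} for all smoothness levels is due to Lin and Brown \cite{LB} in the periodic case; see also \cite{LR}. We know of no earlier determination of the critical factor for the methods of \cite{SV}.

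\subsection{Organization of the paper}
Section~\ref{SecEB} locates the scale chosen by the three methods and proves Theorem~\ref{order} and Corollary~\ref{doubling}. Section~\ref{SecSharp} proves Theorem~\ref{sharp}, using an extremal property of lacunary sequences that is established in Section~\ref{SecPT}. Section~\ref{SecDisc} shows that some condition on the eigenvalues is needed even for the risk-based method. Section~\ref{SecTech} contains the remaining proofs.

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on the fixed parameters, and $a\asymp b$ if also $b\lesssim a$. All statements are for sufficiently large $n$, uniformly in $f$. With sums over $j\le n$, set
\[
w_j(c)=\frac{c\la_j}{1+c\la_j},\qquad v_j=1-w_j,\qquad s^2=\sum w_j,\qquad V=\sum w_j^2,\qquad B_p=\sum v_j^pf_j^2,
\]
and $N(c)=\#\{j\le n:c\la_j\ge1\}$ and $T(x)=\sum_{j\ge x}f_j^2$.

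\section{Empirical and hierarchical Bayes}\label{SecEB}
As in \cite{SV}, we split each criterion into a deterministic part $D=D_1+D_2$, with $D_1$ decreasing and $D_2$ increasing in $c$, and a remainder:
\[
\begin{array}{l|cll}
&p&D_1&D_2\\\hline
\text{risk-based}&2&B_2&V\\
\text{likelihood-based}&1&B_1&\sum[\log(1+c\la_j)-w_j]\\
\text{hierarchical}&1&B_1+2b/c&\sum[\log(1+c\la_j)-w_j]+2\kappa\log c
\end{array}
\]
In the last two rows $cD_2'(c)$ equals $V(c)$ and $V(c)+2\kappa$. In the eigenbasis the data are $Y_j=f_j+Z_j$, with $Z_j$ independent standard normal. Let $\hat D$ be \eqref{risk} minus $\sum(Z_j^2-1)$, or \eqref{lik} minus $\sum Z_j^2$. For the hierarchical method add $2b/c+2\kappa\log c$ to the latter, so that the posterior density of $\log c$ is proportional to $e^{-\hat D/2}$. The estimators $\hat c$ exist, since as $c\to\infty$ the function \eqref{lik} tends to infinity and \eqref{risk}, which equals $\sum(1-2v_j+v_j^2Y_j^2)$, tends to $n$ from below.

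The next two results use only that $\ell_n\to\infty$. Note that $s^2\ge\ell_n/2$ and $V\ge\ell_n/4$ on $I_n$.

\begin{prop}\label{noise}
There is a sequence $\delta=\delta_n\asymp\ell_n^{-1/3}$ such that, with probability tending to one uniformly in $f\in\mathbb R^n$, for all $c\in I_n$,
\[
|\hat D(c)-D(c)|+\bigl|\|\hat f_c-f\|^2-B_2(c)-V(c)\bigr|\le\tfrac14\delta\bigl(B_2(c)+s^2(c)\bigr).
\]
\end{prop}

The proof is in Section~\ref{proofnoise}. Put $Q=D_1+s^2$, which is at least $B_2+s^2$, and define the deterministic set of near minimizers
\[
\Lambda_n=\Lambda_n(f)=\bigl\{c\in I_n:\ D(c)-D(c')\le\delta\,\bigl(Q(c)+Q(c')\bigr)\text{ for all }c'\in I_n\bigr\}.
\]

\begin{prop}\label{local}
On the event of Proposition~\ref{noise} the empirical Bayes estimators belong to $\Lambda_n$, and the hierarchical posterior mass of $\Lambda_n$ tends to one, uniformly in $f$.
\end{prop}

\begin{proof}
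The first assertion is immediate. For the second let $c_*$ minimize $D+\delta Q$ over $I_n$. If $c\notin\Lambda_n$, then $X:=D(c)-D(c_*)>\delta(Q(c)+Q(c_*))$. Hence $\hat D(c)-\hat D(c_*)\ge3X/4$ and $X\ge\delta s^2(c_*)$, while
\[
\tfrac14\ell_n|\log(c/c_*)|\le|D_2(c)-D_2(c_*)|\le X+D_1(c)+D_1(c_*)\le2X/\delta .
\]
Direct differentiation gives $c\hat D'(c)\le s^2(c)+2\kappa$, which is $\lesssim s^2(c_*)$ on $[c_*,ec_*]$. Therefore $\int_{I_n} e^{-\hat D/2}\,dc/c\gtrsim e^{-\hat D(c_*)/2}/s^2(c_*)$. The posterior mass outside $\Lambda_n$ is thus at most a multiple of
\[
s^2(c_*)\,e^{-\delta s^2(c_*)/8}\int_{\mathbb R}e^{-\delta\ell_n|u|/32}\,du .
\]
This tends to zero, because $s^2(c_*)\ge\ell_n/2$ and $\delta\ell_n\asymp\ell_n^{2/3}$.
\end{proof}

Now assume \eqref{A}. If $c\la_k\le1$, then $w_j(c)\le A(k/j)^\mu$ for $k\le j\le n$. Consequently
\begin{equation}\label{dim}
N(c)/4\le V(c)\le s^2(c)\lesssim N(c)\quad(c\in I_n),\qquad s^2(1/\la_k)\lesssim k .
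\end{equation}
Coverage is decided by the function $\psi=(B_2+V)/s^2$, which by \eqref{dim} is bounded away from zero.

\begin{lem}\label{crit}
The sets $\hat C_n(M_n)$ are honest if $\limsup_n M_n^{-2}\sup_{f\in\F_n}\sup_{\Lambda_n}\psi<1$. They fail if, along some sequence of functions in $\F_n$,
\[
\liminf_n M_n^{-2}\inf\{\psi(c):c\in I_n,\ c\le\sup\Lambda_n\}>1.
\]
\end{lem}

\begin{proof}
The number $r^2(c)$ is the $\eta$-quantile of $\sum w_jZ_j^2$, which has mean $s^2$ and variance at most $2s^2$. So $r^2/s^2\to1$, and on the event of Proposition~\ref{noise} we have $\|\hat f_c-f\|^2/r^2(c)=(1+o(1))\psi(c)$, uniformly on $I_n$. Now apply Proposition~\ref{local}. In the hierarchical case it shows that the interval between the two quantiles meets $\Lambda_n$ and lies in the convex hull of $\Lambda_n$.
\end{proof}

\begin{lem}\label{radius}
If $c\in\Lambda_n$ and $c_1\in I_n$, then $s^2(c)\lesssim Q(c_1)$ and $D_2(c)-D_2(c_1)\lesssim Q(c_1)$.
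\end{lem}

\begin{proof}
The definition of $\Lambda_n$ gives $D_2(c)-D_2(c_1)\le2Q(c_1)+\delta s^2(c)$, so it is enough to prove the first bound. For the risk-based method it follows from this inequality, as $D_2\asymp s^2$. For the likelihood methods either $c\le2c_1$ and $s^2(c)\le2s^2(c_1)$, or $D_2(c)-D_2(c_1)\ge V(c/2)\log2\gtrsim s^2(c)$ and the same inequality applies.
\end{proof}

\subsection{Coverage of the credible sets}\label{SecCov}
Condition \eqref{pt} with $k=\lceil x\rceil$, and iteration, give
\begin{equation}\label{tail}
T(\rho(x+1))\le qT(x)\quad(x\ge k_0),\qquad T(y)\lesssim(x/y)^{2\beta}T(x)\quad(1\le x\le y).
\end{equation}
For $k\ge k_0$ summation by parts yields
\[
S_k:=\sum_{j\ge k_0}\frac{f_j^2}{\la_{j\wedge k}}=\frac{T(k_0)}{\la_{k_0}}+\sum_{k_0<j\le k}T(j)\Bigl(\frac1{\la_j}-\frac1{\la_{j-1}}\Bigr).
\]
The same identity holds for $1/\tilde\la_k$, with numbers of the order $(k/j)^{2\beta}$ in place of $T(j)$. Hence
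\begin{equation}\label{S}
S_k\gtrsim T(k)/\tilde\la_k\ \text{ if }f\in\F_n,\qquad S_k\lesssim a/\tilde\la_k\ \text{ if }T(j)\lesssim a(k/j)^{2\beta}\text{ for all }j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{order}(i)]
Let $f\in\F_n$, $c\in\Lambda_n$ and $k=N(c)$. By Lemma~\ref{crit} and \eqref{dim} it suffices to show that
\begin{equation}\label{goal}
x:=D_1(c)/k\lesssim\Gamma_n.
\end{equation}
For every $c'\ge c$ the definition of $\Lambda_n$ gives
\begin{equation}\label{step}
(1-2\delta)D_1(c)-D_1(c')\le D_2(c')-D_2(c)+2\delta s^2(c').
\end{equation}
By \eqref{tail} there is a fixed integer $r\ge1$ such that $k'=2^rk$ satisfies $T(k'+1)\le T(k+1)/16\le B_p(c)/4$. Take $c'=8(c\vee\la_{k'}^{-1})$. Then $v_j(c')\le v_j(c)/4$ for $j\le k'$. For $j\le k$ this holds because $c\la_j\ge1$, and for $k<j\le k'$ because $v_j(c)>1/2$ and $v_j(c')\le1/9$. Thus $D_1(c')\le D_1(c)/2$. Also $s^2(c')\lesssim k$, by \eqref{dim}. For the risk-based method \eqref{step} now gives $x\lesssim1$, as required. For the likelihood methods it gives
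\begin{equation}\label{x1}
x\lesssim\log(c'/c)\lesssim1+\log_+\frac1{c\la_{k'}} .
\end{equation}

Next take $c'=8c$, for which $D_1(c')\le D_1(c)/4+T(k)$. Then \eqref{step} and \eqref{tail} give
\begin{equation}\label{x2}
x\lesssim1+T(k)/k\lesssim1+E_nk^{-1-2\beta}.
\end{equation}
We may therefore assume that $T(k)\ge k$, so that $B_1(c)\lesssim T(k)$. On the other hand $v_j(c)\ge1/(2c\la_{j\wedge k})$ for all $j$, whence $B_1(c)\ge S_k/(2c)$. By \eqref{S} it follows that $1/c\lesssim\tilde\la_k$. Furthermore $1/c\le n/\log n$, and in the hierarchical case $1/c\le kx/(2b)$. With $\bar\la_k=\tilde\la_k\wedge u_k$ we conclude in both cases that $1/c\lesssim(1+x)\bar\la_k$.

From \eqref{Gamma} we have $1/\tilde\la_{2j}\lesssim1/\tilde\la_j+1/\la_{2j}$, and so $\bar\la_{2j}\gtrsim\bar\la_j\wedge\la_{2j}=\bar\la_je^{-\gamma_j}$. Iteration gives $\la_{k'}\ge\bar\la_{k'}\gtrsim\bar\la_k\exp(-\sum_{0\le i<r}\gamma_{2^ik})$. Substituting in \eqref{x1}, we find $x\lesssim1+\log(1+x)+\sum_{i<r}\gamma_{2^ik}$, and hence $x\lesssim1+\max_{i<r}\gamma_{2^ik}$. As $\gamma_j=0$ for $j\ge n$, this and \eqref{x2} prove \eqref{goal}.
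\end{proof}

\subsection{Failure of coverage}
Given $\theta\ge1$ and $a>0$, let $i_0$ be the largest integer with $\theta\rho^{i_0}\le1$, and let $j_i=\lceil\theta\rho^i\rceil\vee k_0$ for $i\ge i_0$. The \emph{lacunary function} $f^{\theta,a}$ has nonnegative coordinates given by
\[
f_j^2=a\sum_{i\ge i_0:\,j_i=j}q^i,\qquad j\le n.
\]
It satisfies \eqref{pt}. Indeed, let $i$ be the first index with $j_i\ge k$. If $k=k_0$, then $j_i=k$. Otherwise $\theta\rho^{i-1}\le k-1$, so that $j_i\le\rho k$. In both cases either $j_i>n$ and $T(k)=0$, or $T(k)\le Laq^i\le Lf_{j_i}^2$. Since $j_i\lesssim\theta\rho^i$, we also have
\begin{equation}\label{lac}
T(x)\lesssim a(\theta/x)^{2\beta},\qquad x\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{order}(ii)]
By Lemma~\ref{crit} we need $f\in\F_n$ with $\psi(c)\gtrsim\Gamma_n$ for $c\le\sup\Lambda_n$. Since $\psi\gtrsim1$, we need only consider the likelihood methods, and may suppose that $g=\Gamma_n-1$ exceeds a large constant. Let $k$ attain the maximum in \eqref{Gamma}. Take $f=f^{\theta,a}$ with $\theta=2k\wedge n$ and $a=\e kg$. By \eqref{lac} we have $\|f\|^2\lesssim\e k^{1+2\beta}g\le\e E_n$, so $f\in\F_n$ for a small fixed $\e$.

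Let $c_1=1/(\tilde\la_k\wedge u_k)$ and $c_2=1/\la_\theta$, so that $c_2\ge e^gc_1$. We have $c_1\in I_n$, because $\la_k<n/\log n$ for $k>\ell_n$, while $\ell_n\lesssim\log n$ by \eqref{A}. By \eqref{S} and \eqref{lac}, $B_1(c_1)\le S_k/c_1+T(k)\lesssim a$. Also $s^2(c_1)\le s^2(c_2)\lesssim k$, and $1/c_1\le k$ in the hierarchical case. Thus $Q(c_1)\lesssim\e kg+k$.

Since $c_1\ge1/\la_k$, we have $V\ge k/4$ on $[c_1,\infty)$, and so $D_2(c)-D_2(c_1)\ge kg/4$ for $c\ge c_2$. For small $\e$ and large $g$, Lemma~\ref{radius} excludes these $c$ from $\Lambda_n$. For $c\le c_2$ we have $B_2(c)\ge f_\theta^2/4\ge\e kg/4$ and $s^2(c)\lesssim k$. Hence $\psi(c)\gtrsim g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{doubling}]
If $\sigma_k/\sigma_{2k}$ is bounded, so is $\Gamma_n$. Otherwise choose $L,\rho$ and $\nu$ with $1+2\beta<\nu<\mu$, let $k$ run through a sequence on which $\sigma_k/\sigma_{2k}\to\infty$, and take $n=\lceil k^\nu\rceil$. Then $\tilde\la_k\asymp\la_k\to0$, so $\gamma_k\to\infty$, and also $E_nk^{-1-2\beta}\to\infty$. Thus $\Gamma_n$ is unbounded, and Theorem~\ref{order}(ii) applies along a subsequence.
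\end{proof}

\subsection{Diameter of the credible sets}
\begin{proof}[Proof of Theorem~\ref{order}(iii)]
Let $k=\lceil n^{1/(1+2\alpha)}\rceil$ and $c_1=1/\la_k\in I_n$. By \eqref{A}, $v_j(c_1)\lesssim1\wedge(j/k)^\mu$. As $2\alpha<\mu p$, summing \eqref{smooth} over dyadic blocks gives $B_p(c_1)\lesssim nk^{-2\alpha}\le k$. For $p=1$ also $1/c_1\lesssim nk^{-\mu}\le k$. So $Q(c_1)\lesssim k$, and for all three methods Lemma~\ref{radius} yields
\begin{equation}\label{size}
s^2(c)\lesssim n^{1/(1+2\alpha)},\qquad c\in\Lambda_n .
\end{equation}
This bounds the radii. For the hierarchical set we must also control the centers. If $\la_j\lesssim\la_{2j}$, then for $c\in I_n$, by \eqref{dim},
\[
D_2(c_1)-D_2(c)\lesssim\int_0^{c_1}N(t)\frac{dt}t=\sum_{j\le k}\log\frac{\la_j}{\la_k}\lesssim\sum_{j\le k}\log\frac{2k}j\lesssim k.
\]
Comparison with $c_1$ in the definition of $\Lambda_n$ then shows that $D_1\lesssim k$ on $\Lambda_n$. By monotonicity $Q\lesssim k$ on the convex hull of $\Lambda_n$. There $\|\hat f_c-f\|^2\lesssim k$, by Proposition~\ref{noise}.
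\end{proof}

\section{The critical inflation factor}\label{SecSharp}
In this section we prove Theorem~\ref{sharp}. We start with three consequences of its assumptions.

First, by \eqref{tail} every $f\in\F_n$ satisfies \eqref{smooth} with $\alpha=\beta\wedge\frac14$. So $N(c)=o(n)$ on $\Lambda_n$, uniformly in $f\in\F_n$, by \eqref{size}.

Second, \eqref{RV} and a subsequence argument show that $\la_{2k}/\la_k$ is as close to $2^{-m}$ as we like for $k_1\le k\le\e n$, if $k_1$ is large and $\e$ small. Hence for each $m'<m$ there is $\e>0$ with
\begin{equation}\label{potter}
\la_j\lesssim(i/j)^{m'}\la_i,\qquad i\le j\le\e n .
\end{equation}
If $m<\infty$, it also follows that $\Gamma_n$ is bounded, since $\gamma_k=0$ for $2k\le\ell_n$ and $E_nk^{-1-2\beta}\to0$ for $k>\e n$.

Third, let $c\in I_n$ be a sequence with $k=N(c)=o(n)$. As $c\la_{k+1}<1\le c\la_k$, we have $c\la_{\lceil tk\rceil}\to t^{-m}$ for $t\ne1$. By dominated convergence, with the bound preceding \eqref{dim},
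\begin{equation}\label{ratio}
\frac{V(c)}{s^2(c)}\to\frac{\int_0^\infty(1+t^m)^{-2}\,dt}{\int_0^\infty(1+t^m)^{-1}\,dt}=1-\frac1m .
\end{equation}
In the same way $V(c)\sim k$ if $m=\infty$, while for $m<\infty$, locally uniformly in $x>0$,
\begin{equation}\label{D2}
\frac{V(x^mc)}{V(c)}\to x,\qquad\frac{D_2(x^mc)-D_2(c)}{V(c)}\to\omega(x-1).
\end{equation}
Here $\omega=1$ for the risk-based method and $\omega=m$ for the likelihood methods.

\subsection{Coverage for finite $m$}
Let $\phi(x)=(1+x^m)^{-p}$. Call a finite function $F$ on $(0,\infty)$ a \emph{bias profile} if
\[
F(x)=zx^{-mp}+\int\phi(x/t)\,\nu(dt),
\]
where $z\ge0$ and $\nu$ is a measure on $(0,\infty)$ whose tail $\tau(t)=\nu(t,\infty)$ satisfies $\tau(\rho t)\le q\tau(t)$. The next proposition, proved in Section~\ref{SecPT}, says that no profile decreases more slowly than a suitable rescaling of $G_p$.

\begin{prop}\label{extremal}
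For every nonzero bias profile $F$ there is $y>0$ such that $F(x)/F(1)\le G_p(xy)/G_p(y)$ for all $x\ge1$.
\end{prop}

By the definition of $K_p$, every bias profile therefore satisfies
\begin{equation}\label{imp}
F(1)-F(x)\le\omega(x-1)\ \text{ for all }x>1\quad\Longrightarrow\quad F(1)\le\omega K_p.
\end{equation}
If $2\beta<mp$, then $\omega x^{-2\beta}/(2\beta)$ is a profile, with $\nu(dt)$ proportional to $t^{-1-2\beta}dt$, so \eqref{imp} gives $K_p\ge1/(2\beta)$. As $G_p(\rho y)=qG_p(y)$, the choice $x=\rho$ in \eqref{K} gives $K_p\le L(\rho-1)$. If $2\beta\ge mp$, then $K_p=1/(mp)$ by direct calculation. This proves the last assertion of the theorem.

Take any sequences $f\in\F_n$ and $c\in\Lambda_n(f)$, and let $k=N(c)$. By Lemma~\ref{crit} it suffices to show that every subsequence has a further subsequence along which $\lim\psi(c)\le M_*^2$. Let $\pi_n$ put mass $v_j^p(c)f_j^2/V(c)$ at $j/k$, and in the hierarchical case also mass $2b/(cV(c))$ at 0. Its total mass is bounded, by \eqref{goal}, so along a subsequence it converges weakly to a measure $\pi$ on $[0,\infty]$.

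By monotonicity $\max_j|w_j(c)-w(j/k)|\to0$, where $w(t)=1/(1+t^m)$. By \eqref{tail} we have $T(tk)\lesssim t^{-2\beta}T(k+1)\lesssim t^{-2\beta}V(c)$ for $t\ge2$, so $\pi\{\infty\}=0$. Put $z=\pi\{0\}$, and $d\nu=(1-w)^{-p}d\pi$ on $(0,\infty)$. Then $T(tk)/V(c)\to\tau(t)$ at continuity points of $\tau$, so $\tau(\rho t)\le q\tau(t)$ by \eqref{tail} and right continuity. As $v_j(x^mc)=v_j(c)/(1+(x^m-1)w_j(c))$, we obtain
\[
\frac{D_1(x^mc)}{V(c)}\to\int\frac{d\pi}{(1+(x^m-1)w)^p}=F(x),
\]
the profile of $(z,\nu)$. By \eqref{step} and \eqref{D2} it satisfies the premise of \eqref{imp}. For the risk-based method we conclude that $\psi(c)\to(1-1/m)(1+F(1))\le M_*^2$.

For the likelihood methods $B_2(c)/V(c)\to F_2(1)$, for the decreasing function
\begin{equation}\label{F2}
F_2(x)=\int\phi^2(x/t)\,\nu(dt)=F(x)+xF'(x)/m .
\end{equation}
By \eqref{ratio} we must show that $1+F_2(1)\le mK_1$. This holds if $F=0$, since $K_1\ge1/m$. Otherwise $z>0$ or $\tau(0+)=\infty$, so $F(0+)=\infty$. Then $F(x)+mx$ attains its minimum over $(0,\infty)$ at some $x_1\le1$, where $F'(x_1)=-m$. Applying \eqref{imp} to the profile $x\mapsto F(x_1x)/x_1$, we find
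\[
1+F_2(1)\le1+F_2(x_1)/x_1=F(x_1)/x_1\le mK_1 .
\]

\subsection{Failure for finite $m$}
If $p=1$ and $2\beta\ge m$, then $M_*^2=1-1/m$, and failure follows from \eqref{ratio} and Lemma~\ref{crit} with $f=0$. In the other cases fix $0<K<K_p$, and $y$ for which the infimum in \eqref{K} exceeds $K$. The function $F(x)=\omega KG_p(xy)/G_p(y)$ then satisfies
\begin{equation}\label{strict}
F(1)-F(x)<\omega(x-1),\qquad x>1.
\end{equation}
We construct $f\in\F_n$ and $c_1\in I_n$, with $N(c_1)=o(n)$, such that $D_1(x^mc_1)/V(c_1)\to F(x)$ for all $x>0$.

If $p=2$ and $\beta\ge m$, take $c_1=\log n/n$, $f_1^2=KV(c_1)/v_1^2(c_1)$ and $f_j=0$ for $j>1$. Then $\|f\|^2\lesssim(\log n)^3$, and the convergence holds because $c_1\la_1\to\infty$.

If $2\beta<mp$, take $k=\lfloor n^\zeta\rfloor$ with $0<\zeta<1/(1+2\beta)$, where for $p=1$ we also require $\zeta>1/(1+m)$. Let $c_1=1/\la_k$ and $f=f^{\theta,a}$, with $\theta=k/y$ and $a=\omega KV(c_1)/G_p(y)$. Then $\|f\|^2=o(n)$ by \eqref{lac}. For fixed $i$ we have $v_{j_i}^p(x^mc_1)\to\phi(xy/\rho^i)$. By \eqref{potter} these numbers are $\lesssim1\wedge\rho^{im'p}$, which is summable against $q^i$ for $m'$ close to $m$. So $B_p(x^mc_1)/V(c_1)\to F(x)$ by dominated convergence. For $p=1$ the term $2b/c_1\lesssim nk^{-m'}=o(k)$ is negligible, and in the same way $B_2(c_1)/V(c_1)\to F_2(1)$.

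By Lemma~\ref{radius} and \eqref{D2} the quotient $c/c_1$ is bounded on $\Lambda_n$. It has no limit point $x^m>1$, since the definition of $\Lambda_n$ would give $F(x)+\omega x\le F(1)+\omega$, contradicting \eqref{strict}. As $B_2/V$ is decreasing, \eqref{ratio} shows that, uniformly in $c\le\sup\Lambda_n$,
\[
\psi(c)\ge(1-1/m)\bigl(1+B_2(c_1)/V(c_1)\bigr)-o(1).
\]
For $p=2$ the second factor tends to $1+K$. For $p=1$ it tends to $1+F_2(1)$, which is at least $F(1)=mK$ by \eqref{F2}, because \eqref{strict} implies $F'(1)\ge-m$. Take $K$ close to $K_p$ and apply Lemma~\ref{crit}.

\subsection{Rapidly decreasing eigenvalues}
Let $m=\infty$ and $0<\zeta<1/(1+2\beta)$. At $k=\lfloor n^\zeta\rfloor$ inequality \eqref{potter} gives $\tilde\la_k\asymp\la_k\to0$, so $\gamma_k\to\infty$. Hence $\Gamma_n\to\infty$ for the likelihood methods, which therefore fail for every fixed $M$. It remains to treat the risk-based method.

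For coverage let $f\in\F_n$, $c\in\Lambda_n$, $k=N(c)$ and $t>1$. Take $c'=1/\la_{\lceil\rho t^3k\rceil}$, so that $V(c')\sim\rho t^3k$. Uniformly in $j<\rho t^2k$ we have $v_j(c')/v_j(c)\le1/(c'\la_j)+c/c'\to0$. By \eqref{tail} also $T(\rho t^2k)\le qT(tk)\le(q+o(1))B_2(c)$. Thus $B_2(c')\le(q+o(1))B_2(c)$, and \eqref{step} gives $B_2(c)/k\le L(\rho t^3-1)+o(1)$. Letting $t\downarrow1$, we obtain $\limsup\psi(c)\le1+L(\rho-1)$.

For failure let $0<K<L(\rho-1)$, and choose $y<1$ with $L(y\rho-1)>K$. Take $k=\lfloor n^\zeta\rfloor$, $c_1=1/\la_k$ and $f=f^{\theta,a}\in\F_n$, with $\theta=yk$ and $a=Kk(1-q)/q$. By dominated convergence as before, the indices $i\le0$ contribute $o(k)$ to $B_2(c_1)$, and $D(c_1)/k\to1+K$.

By Lemma~\ref{radius} the quotient $N(c)/k$ is bounded on $\Lambda_n$. Suppose that it has a limit point $x>1$, and let $i\ge0$ be the largest integer with $y\rho^i\le x$. Along the corresponding subsequence $D(c)/k\ge x+Kq^i-o(1)$, whence $x-1\le K(1-q^i)$. This is false for $i=0$. It is also false for $i\ge1$, since then
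\[
x-1\ge(y\rho)^i-1\ge i(y\rho-1)>iK(1-q)\ge K(1-q^i).
\]
So $N(c)\le(1+o(1))k$ for $c\le\sup\Lambda_n$. For these $c$ the indices $i\ge1$ give $B_2(c)\ge(K-o(1))k$, and hence $\psi(c)\ge1+K-o(1)$. Lemma~\ref{crit} completes the proof of Theorem~\ref{sharp}.\qed

\section{On the polished tail condition}\label{SecPT}
We prove Proposition~\ref{extremal}. Write $G=G_p$. Since $G(xy)/G(y)\ge x^{-mp}$ for all $y$ and $x\ge1$, we may assume that $z=0$ and $\nu\ne0$. Then
\[
F(x)=\int_0^\infty\tau(t)g_x(t)\,dt,\qquad g_x(t)=\frac{mp\,x^mt^{mp-1}}{(t^m+x^m)^{p+1}} .
\]
Near zero $\tau(t)$ is at least a positive multiple of $t^{-2\beta}$, so finiteness of $F$ forces $2\beta<mp$.

\subsection{Reduction to self-similar tails}
Call a nonincreasing function $\tilde\tau\ge0$ \emph{self-similar} if $\tilde\tau(\rho t)=q\tilde\tau(t)$ for all $t$. For $s>0$ let $\tau_s$ be the self-similar function that equals $\tau\vee q\tau(s)$ on $[s,\rho s)$. The inequality $\tau(\rho t)\le q\tau(t)$ and the monotonicity of $\tau$ give
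\begin{equation}\label{cross}
\tau_s\le\tau\ \text{ on }(0,s),\qquad\tau_s\ge\tau\ \text{ on }[s,\infty).
\end{equation}
Moreover $\tau_s$ is the least self-similar function with the second property. So $\tau_s$ and the finite integral $J(s)=\int\tau_sg_1$ are nonincreasing in $s$.

Let $s_*=\sup\{s:J(s)\ge F(1)\}$, with $\sup\emptyset=0$. If $s_*=\infty$, then $\tilde\tau=\lim_{s\to\infty}\tau_s$ satisfies $\tilde\tau\le\tau$ and $\int\tilde\tau g_1\ge F(1)$, so $\tilde\tau=\tau$ almost everywhere. The case $s_*=0$ is the same with the inequalities reversed. Otherwise some convex combination $\tilde\tau$ of the two one-sided limits of $\tau_s$ at $s_*$ has $\int\tilde\tau g_1=F(1)$, and it satisfies \eqref{cross} with $s=s_*$, except possibly at $s_*$. For $x\ge1$ the quotient $g_x/g_1$ is nondecreasing, and hence
\[
\int(\tilde\tau-\tau)g_x=\int(\tilde\tau-\tau)\Bigl(g_x-\frac{g_x(s_*)}{g_1(s_*)}\,g_1\Bigr)\ge0.
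\]
Replacing $\tau$ by the right-continuous version of $\tilde\tau$ thus preserves $F(1)$ and does not decrease $F$ on $[1,\infty)$. We may therefore assume that $\tau$ is self-similar, so that $F(\rho x)=qF(x)$.

\subsection{Comparison with lacunary tails}
For $\e\in(0,1]$ let $F_\e(x)=(1-\e)F(x)+\e x^{-2\beta}$. This is the profile of a measure $\nu_\e$ with self-similar tail and nonzero absolutely continuous part. The function
\[
R_{\e,y}(x)=F_\e(x)/G(xy)
\]
is real analytic and invariant under $x\mapsto\rho x$. We view it as a function on the circle $\mathbb T=(0,\infty)/\rho^{\mathbb Z}$.

\begin{lem}
The function $R_{\e,y}$ has exactly one point of maximum on $\mathbb T$.
\end{lem}

The proof adapts the classical idea that periodizing a totally positive kernel gives a kernel that diminishes variation on the circle; see \cite{MSW}.

\begin{proof}
For $h>0$ let $\sigma$ be $\nu_\e$ minus point masses $hq^i$ at the points $\rho^i/y$, $i\in\mathbb Z$. Then
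\[
\Psi(x):=F_\e(x)-hG(xy)=\int\phi(x/t)\,\sigma(dt)=\int_0^\infty e^{-ux^m}u^{p-1}\int e^{-ut^m}t^{mp}\,\sigma(dt)\,du .
\]
As $\sigma\ne0$ and Laplace transforms are injective, $\Psi$ is not identically zero. So $R_{\e,y}$ is not constant, and by analyticity it is not constant on any arc. Suppose that it has two points of maximum. For $h$ slightly below the maximal value there are then $x_1<x_2<x_3<x_4<\rho x_1$ at which $\Psi$ strictly alternates in sign.

Define $\Psi_N$ like $\Psi$, with $\sigma$ restricted to $[1,\rho^N)$. We have $\Psi(\rho^ix_l)=q^i\Psi(x_l)$. Since $|\sigma|$ gives $[\rho^j,\rho^{j+1})$ a mass proportional to $q^j$,
\[
|\Psi-\Psi_N|(\rho^ix_l)=O(q^N+\rho^{-imp})=q^i\,O\bigl(q^{N-i}+\rho^{-i(mp-2\beta)}\bigr).
\]
Thus $\Psi_N$ has the sign of $\Psi$ at $\rho^ix_l$ for $i_1\le i\le N-i_1$, with $i_1$ independent of $N$. It therefore has at least $4(N-2i_1)$ zeros.

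We now bound the number of zeros from above. Suppose that a signed measure becomes nonnegative and nonzero on multiplication by a polynomial $P$ with only real roots. Then its Laplace transform has at most $\deg P$ zeros: the operator $P(-d/du)$ makes the transform positive, and by Rolle's theorem each linear factor lowers the number of zeros by at most one. The restricted measure $\sigma$ is nonnegative outside $N$ points $t_i$. Taking $P=\prod_i(t^m-t_i^m)^2$, a polynomial in $t^m$, we see that the inner transform in $\Psi_N$ has at most $2N$ zeros. Applying the rule again, with roots at the sign changes of the inner transform, we find that $\Psi_N$ has at most $2N$ zeros. For large $N$ this is a contradiction.
\end{proof}

Let $\Phi_\e(y)\in\mathbb T$ be the point of maximum. It is unchanged if $y$ is replaced by $\rho y$, and by uniqueness it is continuous in $(\e,y)\in(0,1]\times\mathbb T$. Since $F_1$ is a power function, $\Phi_1(y)=\Phi_1(1)/y$. So $\Phi_1$ has degree $-1$ as a map of the circle. By homotopy so does every $\Phi_\e$, which is therefore onto. Choose $y_\e\in[1,\rho]$ with $\Phi_\e(y_\e)=1$. Then $F_\e(x)/F_\e(1)\le G(xy_\e)/G(y_\e)$ for all $x$. Any limit point $y$ of $y_\e$ as $\e\downarrow0$ has the property in Proposition~\ref{extremal}.\qed

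\section{Discussion}\label{SecDisc}
In \cite{SV} the scale is also restricted to $c\le n^{m-1}$. For $\la_j\asymp nj^{-m}$ with $m>1$ and the function classes considered there, \eqref{size} gives $\sup\Lambda_n=o(n^{m-1})$. The restriction is thus inactive, and on these classes our results hold with or without it.

Honesty with a constant factor also holds, for all three methods, if \eqref{A} is replaced by $\ell_n\to\infty$ and $\la_k\lesssim\la_{2k}$. Indeed, the first choice of $c'$ in Section~\ref{SecCov} then has $c'/c$ bounded, so \eqref{step} gives $D_1\lesssim s^2$ on $\Lambda_n$, and Propositions~\ref{noise} and~\ref{local} apply. This includes the borderline case $\la_j\asymp n/j$.

For the risk-based method it is therefore enough to bound the speed of decrease of the eigenvalues from either side. One might hope that no bound is needed at all. This is false.

\begin{example}[A flat spectral tail]
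Let $m>1\vee\beta$ and $k=\lfloor n^\zeta\rfloor$, with $0<\zeta<1/(1+2\beta)$. Put $\la_j=nj^{-m}$ for $j\le k$ and $\la_j=e^{-n}$ for $j>k$. Let $g\to\infty$ with $g^3\delta_n\to0$, and $f=f^{k+1,gk}$, so that $\|f\|^2=o(n)$. We show that the risk-based coverage of $f$ tends to zero for every fixed $M$.

At $c_1=g^2/\la_k$ we have $v_j\asymp g^{-2}(j/k)^m$ for $j\le k$. Hence $B_2(c_1)\le T(k+1)+O(k/g^3)$ and $k-V(c_1)\gtrsim k/g^2$. At $c_2=e^n/n^2$ we have $D(c_2)=T(k+1)+k+o(1)$. By Proposition~\ref{noise}, $\hat D(c_2)-\hat D(c_1)\gtrsim k/g^2$ with probability tending to one.

On $[c_2,\infty)$ the first $k$ terms of $\sum(1-2v_j+v_j^2Y_j^2)$ vary by $o_P(1)$. Up to a constant the other terms add up to $S(v-(n-k)/S)^2$, where $v$ is their common value of $v_j$ and $S=\sum_{j>k}Y_j^2=n-k+O_P(gk+\sqrt n)$. So beyond $c_2$ the criterion decreases by at most $O_P(1+g^2k^2/n)=o_P(k/g^2)$. Hence $\hat c<c_2$ with probability tending to one. Then $s^2(\hat c)\le k+1$ and $B_2(\hat c)\ge gk/2$, and the claim follows from Proposition~\ref{noise}.
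\end{example}

We have not determined the limiting coverage at $M=M_*$, nor the order of the inflation factor for arbitrary spectra.

\section{Technical proofs}\label{SecTech}
\subsection{Proof of Proposition~\ref{noise}}\label{proofnoise}
The proof uses only that the weights are ordered, in the spirit of Kneip \cite{Kn}. Let $X_p(c)=\sum v_j^pf_jZ_j$. The remainders of the risk criterion, the likelihood criterion and the loss are, respectively,
\[
2X_2-\sum(1-v_j^2)(Z_j^2-1),\qquad 2X_1-\sum w_j(Z_j^2-1),\qquad 2X_2-2X_1+\sum w_j^2(Z_j^2-1).
\]
Put $\e=\ell_n^{-1/3}$. Since $\mathrm Ee^{t(Z_j^2-1)}\le e^{2t^2}$ for $|t|\le1/4$, the maximal inequality for nonnegative supermartingales, with $t=\pm\e/2$, shows that
\[
\Bigl|\sum_{j\le k}(Z_j^2-1)\Bigr|\le\e(k+\ell_n)\qquad\text{for all }k,
\]
outside an event of probability at most $2e^{-\e^2\ell_n/2}$. Summation by parts then gives $|\sum a_j(Z_j^2-1)|\le\e(\sum a_j+\ell_n)$ whenever $1\ge a_1\ge\dots\ge a_n\ge0$. This applies to $w_j$, $w_j^2$ and $1-v_j^2$, each of which is at most $2w_j$.

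The Gaussian process $X_p$ has variance $B_{2p}\le B_2$. As every $v_j$ is decreasing in $c$, its covariance at $c,c'$ is at least $B_{2p}(c)\wedge B_{2p}(c')$. The latter is the covariance of a standard Brownian motion $\mathbb B$ at the times $B_{2p}(c),B_{2p}(c')$. Slepian's inequality \cite{Sl} states that increasing the covariances of a centered Gaussian vector, with the variances fixed, cannot decrease the probability that all coordinates stay below given thresholds. By continuity of $X_p$ it follows that
\[
P\bigl(X_p(c)>\e(B_{2p}(c)+\ell_n)\text{ for some }c\bigr)\le P\bigl(\mathbb B_t>\e(t+\ell_n)\text{ for some }t\bigr)=e^{-2\e^2\ell_n},
\]
and likewise for $-X_p$. As $\e^2\ell_n\to\infty$ and $\ell_n\le2s^2$ on $I_n$, the proposition holds with $\delta$ a multiple of $\e$.\qed

\subsection{Details of Example~\ref{SE}}\label{proofSE}
We have $U_n=\sum_{i\ge0}d_i\xi_i\xi_i^T$, where $d_i=(2a)^i/i!$ and $\xi_i$ is the vector of values of $x^ie^{-ax^2}$. Removing the first $j-1$ terms and taking the trace gives $\la_j\le nC^j/j!$. Here and below $C$ is a constant that may change from line to line.

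For a lower bound consider $h=\sum_{i<j}z_i\xi_i$, with $j\le n$. The design contains $\lfloor n/j\rfloor$ disjoint arithmetic progressions of $j$ points with spacing at least $1/(2j)$. On each of them the absolute coefficients of the $l$th Lagrange polynomial sum to at most $(4j)^{j-1}/(l!\,(j-1-l)!)\le C^j$. Interpolating on each progression and adding gives $\|z\|^2\le C^j\|h\|^2/n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{rkhs}
h^TU_n^{-1}h=\sup_{u\ne0}\frac{(u^Th)^2}{u^TU_nu}\le\sum_{i<j}\frac{z_i^2}{d_i}\le\frac{C^jj!}n\,\|h\|^2 .
\end{equation}
These $h$ form a space of dimension $j$, so the Courant--Fischer theorem gives $1/\la_j\le C^jj!/n$. Thus $\log(\la_j/n)=-j\log j+O(j)$, uniformly in $j\le n$.

This implies \eqref{A} for every $\mu$, and \eqref{RV} with $m=\infty$. It also gives $\gamma_k\lesssim k\log(2k)$ for all $k$, and $\gamma_k\asymp k\log k$ for $\log n\le k\le n/2$. Balancing this with $nk^{-1-2\beta}$, at $k\asymp(n/\log n)^{1/(2+2\beta)}$, yields the stated order of $\Gamma_n$.

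Finally let $f$ be bounded in $C^\alpha[0,1]$, and $2k\le n$. Jackson's theorem, applied to $e^{ax^2}f(x)$, gives $h=\sum_{i<k}z_i\xi_i$ with $\|f-h\|^2\lesssim nk^{-2\alpha}$, and hence $\|h\|^2\lesssim n$. By \eqref{rkhs},
\[
T(2k)\le2\|f-h\|^2+2\la_{2k}\,h^TU_n^{-1}h\lesssim nk^{-2\alpha}+nC^k\frac{k!}{(2k)!}\lesssim nk^{-2\alpha}.
\]
Together with $T(1)\lesssim n$ this is \eqref{smooth}.\qed

\end{document}
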